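\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\De}{\Delta_{\mathrm{esc}}}
\newcommand{\Dr}{\Delta_{\mathrm{ret}}}

\begin{document}
\title{Giant diffusion and the breakdown of Einstein's relation\\ for an inertial particle in a tilted periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact low temperature exponents of the drift and of the diffusion coefficient of an inertial Brownian particle in a one dimensional tilted periodic potential. The result holds for every smooth potential, every friction and every positive tilt, and the exponents are computed from a convex variational problem. For a potential with one well per period and a bistable noiseless dynamics, we prove that there is exactly one window of tilts in which the diffusion coefficient grows exponentially as the temperature goes to zero. On either side of this window it tends to zero. In a larger window, Einstein's relation between diffusion and mobility fails by an exponentially large factor. We also locate the window in the limit of weak friction.
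\end{abstract}

\section{Introduction}

A Brownian particle on a tilted periodic landscape describes the phase of a current-biased Josephson junction, a phase-locked loop, or an ion pulled through a crystal \cite[Ch.~11]{Risken}. Its position solves the Langevin equation
\begin{equation}\label{e:langevin}
\ddot q=F-V'(q)-\gamma\dot q+\sqrt{2\gamma\beta^{-1}}\,\dot W .
\end{equation}
Here $V$ is smooth with period $L$, $F>0$ is the tilt, $\gamma>0$ is the friction, $\beta$ is the inverse temperature and $W$ is a Brownian motion. Transport is measured by the drift and the diffusion coefficient,
\[
U=\lim_{t\to\infty}\frac{\E q_t}{t},\qquad D=\lim_{t\to\infty}\frac{\operatorname{Var}q_t}{2t}.
\]
At $F=0$ they are tied by Einstein's relation
\begin{equation}\label{e:einstein}
D=\beta^{-1}\,\frac{dU}{dF}.
\end{equation}

Without inertia, $U$ and $D$ are given by quadratures \cite{Strat,Reimann}. With inertia no such formulas are known. Latorre, Pavliotis and Kramer \cite{LPK} expanded both coefficients in powers of $F$ and identified the terms that correct \eqref{e:einstein}. Their computations, like the simulations of Costantini and Marchesoni \cite{CM}, show a high peak of $D$ at weak friction. It occurs at tilts for which the noiseless particle is bistable: it can either rest in a well or run down the slope forever.

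What happens to this peak at zero temperature has been debated. Marchenko and Marchenko \cite{MM} observed that $D$ can grow as the temperature drops. Lindner and Sokolov \cite{LS} used a two-state model with numerically determined rates to predict that $D$ diverges in a window of tilts strictly inside the bistable range. This effect is called giant diffusion. Spiechowicz and {\L}uczka \cite{SL} ran much longer simulations, and describe the limit as unresolved and the literature on it as contradictory.

The purpose of this paper is to settle this question, and to measure how badly \eqref{e:einstein} fails at low temperature. The precise results are in Sections~\ref{s:low} and~\ref{s:giant}. In outline they are as follows.

\begin{theorem}
For every smooth periodic $V$ and all $\gamma,F>0$ there are numbers $A_1,A_2\ge0$, computed from a convex variational problem, such that as $\beta\to\infty$
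\[
U=e^{-\beta A_1+o(\beta)},\qquad D=e^{\beta(A_2-3A_1)+o(\beta)},\qquad \Big|\frac{dU}{dF}\Big|\le Ue^{o(\beta)} .
\]
Suppose that $V$ has one well per period, in the sense of Section~\ref{s:giant}, and that the noiseless dynamics is bistable for some tilt. Then there are thresholds $0<F_1<F_-<F_+$ with the following properties. The diffusion coefficient diverges exponentially for $F_-<F<F_+$, and tends to zero for $F<F_-$ and for $F>F_+$. The left side of \eqref{e:einstein} exceeds the right side by an exponentially large factor for $F_1<F<F_+$.

For every nonconstant $V$ and all small enough $\gamma$, there is an interval of tilts on which $D$ diverges exponentially.
\end{theorem}

The closest rigorous work that we know is by Cheng and Yip \cite{CY}. They first send the friction to zero, and then obtain the pinning thresholds and the mean transition times of the averaged dynamics. At fixed friction, the lifetime of the running state was studied by formal methods in \cite{BJ,GT}. For nondegenerate noise, Freidlin--Wentzell theory \cite{FW} gives the exponents of stationary probabilities, and it has been applied to fluxes \cite{BK} and to bounds on variances \cite{DW}. Those results do not cover \eqref{e:langevin}, where the noise is degenerate. We also make no assumption on the critical points of the tilted potential. Finally, the existence of a single window rests on the monotonicity in $F$ of the cost of trapping, which the general theory does not provide.

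Our method is to follow the kinetic energy with which the particle first reaches each position. This energy obeys a one-sided stochastic differential inequality, whatever the particle does during its excursions to the left. The cost of bringing it to zero is convex, and it is monotone in $F$. The excursions themselves are controlled by time reversal.

Section~\ref{s:formulas} collects formulas for $U$ and $D$. Section~\ref{s:low} states and proves the low temperature asymptotics. Section~\ref{s:giant} derives the phase diagram, and Section~\ref{s:concl} lists what remains open. Two auxiliary lemmas are proved in the appendices.

\section{Formulas for the Drift and Diffusion Coefficients}\label{s:formulas}

Put $f=F-V'$, $\cV(q)=V(q)-Fq$ and $H(q,p)=\frac12p^2+\cV(q)$. The process $X_t=(q_t,p_t)$, with $p=\dot q$, has generator
\[
\cL=p\,\partial_q+(f-\gamma p)\,\partial_p+\gamma\beta^{-1}\partial_p^2 .
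\]
The letter $C$ denotes constants that depend only on $V,\gamma,F$, with any further dependence shown by a subscript. Small parameters such as $\delta,\eta,\kappa$ are always fixed first, and $\beta$ is then taken large depending on them.

We use the following standard facts \cite{Rod,HP,LPK}. On the cylinder $(\R/L\Z)\times\R$ the process is geometrically ergodic, with a smooth positive invariant density $\rho$. The equation $-\cL\phi=p-U$ has a smooth centred solution on the cylinder with at most quadratic growth, and
\begin{equation}\label{e:hom}
U=\int p\,\rho,\qquad D=\gamma\beta^{-1}\int(\partial_p\phi)^2\rho,\qquad \frac{dU}{dF}=\int\partial_p\phi\,\rho .
\end{equation}
The last identity is the linear response formula; see \cite{HMaj}. Since $\cL(q+\phi)=U$,
\begin{equation}\label{e:mart}
M_t:=q_t-q_0+\phi(X_t)-\phi(X_0)-Ut=\sqrt{2\gamma\beta^{-1}}\int_0^t\partial_p\phi(X_s)\,dW_s .
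\end{equation}
The momentum stays within $\|f\|_\infty/\gamma$ of an Ornstein--Uhlenbeck process. Hence
\begin{equation}\label{e:tail}
|U|\le C,\qquad \rho(|p|>R)\le 2e^{-\beta R^2/8}\quad\text{for }R\ge C .
\end{equation}

On the plane, let $\tau_a=\inf\{t\ge0:q_t\ge a\}$ and $K_a=\frac12p_{\tau_a}^2$. The sequence $(K_{jL})_{j\ge0}$ is a Markov chain, whose kernel we call $Q$. Let $\theta_j=\tau_{(j+1)L}-\tau_{jL}$. In Sections~\ref{s:energy} and~\ref{s:upper} we show, without using the next proposition, that for large $\beta$ the chain has a unique invariant law $\pi$, which has all moments. We also show that $\E_\pi\theta_0^2<\infty$ and that the series
\[
\sigma^2=\operatorname{Var}_\pi\theta_0+2\sum_{j\ge1}\Cov_\pi(\theta_0,\theta_j)
\]
converges absolutely. For overdamped motion, the following expression of $D$ through passage times is the starting point of \cite{Reimann}.

\begin{prop}\label{p:cycle}
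For large $\beta$, every $a\ge0$ and every function $g\ge0$ on the cylinder,
\begin{equation}\label{e:cycle}
\E_\pi\int_{\tau_a}^{\tau_{a+L}}g(X_t)\,dt=\frac LU\int g\rho,\qquad U=\frac{L}{\E_\pi\theta_0},\qquad D=\frac{U^3\sigma^2}{2L}.
\end{equation}
\end{prop}

\begin{proof}
Under $\PP_\pi$, the points $X_{\tau_a}$ and $X_{\tau_{a+L}}$ have the same law on the cylinder. So the left side of the first identity defines a finite invariant measure, which must be $(\E_\pi\theta_0)\rho$. Taking $g=p$ gives $L=U\,\E_\pi\theta_0$. By \eqref{e:hom} and the first identity, $\E_\pi M_{\tau_{jL}}^2=2DjL/U$. On the other hand, $M_{\tau_{jL}}$ differs from $jL-U\tau_{jL}$ by a term that is bounded in $L^2$ uniformly in $j$. Divide by $j$ and let $j\to\infty$.
\end{proof}

We also need time reversal. By Girsanov's theorem and integration by parts, the law of $X$ on $[0,t]$ has the following density with respect to that of the free process $\ddot q=\sqrt{2\gamma\beta^{-1}}\dot W$:
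\begin{equation}\label{e:girsanov}
\exp\Big\{-\frac\beta2[H]_0^t+\frac{\gamma t}2+\frac{\beta}{2\gamma}[fp]_0^t-\frac{\beta}{4\gamma}\int_0^t(2f'p^2+f^2+\gamma^2p^2)\,ds\Big\}.
\end{equation}
Write $\bar x=(q,-p)$ for $x=(q,p)$, and $\bar g(x)=g(\bar x)$. The map $X_s\mapsto\bar X_{t-s}$ preserves the free process started from Lebesgue measure. It also preserves the product of \eqref{e:girsanov} and $e^{-\beta H(X_0)}$. Hence the Green operator $G_ag(x)=\E_x\int_0^{\tau_a}g(X_t)\,dt$ satisfies
\begin{equation}\label{e:reverse}
\int_{q<a}e^{-\beta H}g_1\,G_ag_2=\int_{q<a}e^{-\beta H}\bar g_2\,G_a\bar g_1,\qquad g_1,g_2\ge0 .
\end{equation}
The differential form of this symmetry shows that $h=e^{\beta H}\bar\rho$ solves $\cL h=0$ on the plane.

\section{Low Temperature Asymptotics}\label{s:low}

A \emph{profile} on $[q,a]$ is a positive Lipschitz function $k$, thought of as kinetic energy against position. Its braking force and its cost are
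\[
u_k=\big(f-k'-\gamma\sqrt{2k}\big)_+,\qquad I(k)=\int_q^a\frac{u_k^2}{4\gamma\sqrt{2k}}\,dy .
\]
The cost of stopping at $a$ is defined by
\[
S_\eta(q,a)=\inf\{I(k):k(a)\le\eta\},\qquad S(q,a)=\sup_{\eta>0}S_\eta(q,a).
\]
We define $S_\eta(-\infty,a)$ and $S(-\infty,a)$ as the suprema over $q<a$. Let $q^*$ be the first point at which $\cV$ attains its maximum over $[q,\infty)$, and put
\begin{align}
b(q)&=\cV(q^*)-\cV(q),\nonumber\\
c(q)&=\inf_{a\ge q}\big\{\cV(q^*)-\cV(a)+S(q,a)+S(-\infty,a)\big\},\label{e:c}\\
A_m&=\max\Big\{0,\ \sup_q\,\big(m\,b(q)-c(q)\big)\Big\},\qquad m=1,2.\nonumber
\end{align}
The functions $b$ and $c$ are nonnegative and periodic.

\begin{theorem}\label{t:main}
For every smooth periodic $V$ and all $\gamma,F>0$,
\[
\lim_{\beta\to\infty}\frac{\log U}{\beta}=-A_1,\qquad
\lim_{\beta\to\infty}\frac{\log D}{\beta}=A_2-3A_1,\qquad
\limsup_{\beta\to\infty}\frac1\beta\log\frac{|dU/dF|}{U}\le0 .
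\]
If $\sup_q(2b(q)-c(q))<0$, then $D=O(\beta^{-1})$.
\end{theorem}

\begin{remark}
A trap at $q$ holds the particle for a time of order $e^{\beta b(q)}$, and is entered with probability of order $e^{-\beta c(q)}$. Thus $A_m$ is the exponent of the $m$-th moment of $\theta_0$. In \eqref{e:c} the particle may overshoot the barrier, stop at $a$ at cost $S(-\infty,a)$, and then climb back. The other terms are the cost of this return, computed by time reversal.
\end{remark}

The theorem shows that the two sides of \eqref{e:einstein} satisfy
\begin{equation}\label{e:ratio}
\frac{\beta D}{|dU/dF|}\ge e^{\beta(A_2-2A_1)-o(\beta)},\qquad\text{while}\qquad \frac{\beta D}{U/F}=e^{\beta(A_2-2A_1)+o(\beta)} .
\end{equation}

The proof uses two auxiliary lemmas. To state the first, consider the noiseless energy equation reflected at zero:
\begin{equation}\label{e:reflected}
k'=f-\gamma\sqrt{2k}+r,\qquad k\ge0,\quad r\ge0,\quad rk=0 .
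\end{equation}

\begin{lemma}\label{l:cost}
In (a) and (b), $q=-\infty$ is allowed.
\begin{enumerate}
\item[(a)] $S\le C$, and $S_\eta(q,a)$ is nonincreasing in $q$. If $q\le y\le a$, then $S(q,a)\le S(q,y)+S(y,a)$. If $\cV\le\cV(a)$ on $[q,a]$, then $S(q,a)=0$. For finite $q$, $c(q)=c(q^*)$.
\item[(b)] If $(q_j,a_j,\eta_j)\to(q,a,0)$, then $\liminf S_{\eta_j}(q_j,a_j)\ge S(q,a)$.
\item[(c)] Given $a$ and $R,\eta>0$, for all sufficiently negative $q$ there is a profile on $[q,a]$ with $k(q)\ge R$, $k(a)\le\eta$ and $I(k)\le S(-\infty,a)+\eta$.
\item[(d)] Let $\bar K\ge0$ be bounded, let $u\ge0$, and suppose that $\bar K(z)-\bar K(y)\ge\int_y^z(f-\gamma\sqrt{2\bar K}-u)$ for $q<y<z\le a$. Then $S_\eta(q,a)\le\int_q^au^2/(4\gamma\sqrt{2\bar K})$ for every $\eta>\bar K(a)$.
\item[(e)] Equation \eqref{e:reflected} has a unique periodic solution $k_*$, which attracts all solutions exponentially fast. We have $S(-\infty,a)\ge k_*(a)^2/C$, and $S(-\infty,a)=0$ if $k_*(a)=0$.
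\item[(f)] $I$ is jointly convex in $(k,F)$. The functions $S(q,a)$ and $S(-\infty,a)$ are nondecreasing and locally Lipschitz in $F$, uniformly in $q$ and $a$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:short}
The following hold for large $\beta$, locally uniformly in $t$.
\begin{enumerate}
\item[(a)] Let $R\ge1$, $|p|\le R$ and $0<t\le1$. Let $x$ be within $Rt^2$ of $(q,p)$, and let $z$ be within $Rt^2$ of $(q+pt,p)$. Then the law of $X_t$ under $\PP_x$, restricted to paths with $\sup_{s\le t}|p_s-p|\le C_Rt$, has density at least $e^{-C_R\beta t}$ at $z$.
\item[(b)] Let $B\subset\{q<a,\ |p|<1\}$ be an open box, and let $x\in B$ be at distance at least $\delta$ from its boundary. For every lower semicontinuous $g\ge0$,
\[
G_ag(x)\le C\Big(\sup_Bg+\beta^3\int_BG_ag\Big).
\]
\end{enumerate}
\end{lemma}

The rest of this section proves Theorem~\ref{t:main}.

\subsection{The time spent after a stall}

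Fix a small $\delta$ and a grid of mesh $\delta$ on the line. For a grid point $a$, \emph{stage} $a$ is the time interval $[\tau_a,\tau_{a+\delta})$. The stage \emph{stalls} at the first time in this interval at which $p\le\delta$, if there is one. The part of a stage before the stall lasts at most one unit of time. If $p_0\ge-\delta$, the stall occurs at a point of $\Sigma_a=[a,a+\delta]\times[-\delta,\delta]$. Put
\[
a'=a+2\delta,\qquad B_a=(a-2\delta,a')\times(-2\delta,2\delta).
\]

\begin{lemma}\label{l:green}
For every starting point $z$ to the left of $a'$,
\begin{equation}\label{e:hit}
\PP_z(X\text{ visits }B_a\text{ before }\tau_{a'})\le e^{C\beta\sqrt\delta}\,\PP_z(K_{a'}\le C\delta).
\end{equation}
For $x\in\Sigma_a$ and lower semicontinuous $g\ge0$,
\begin{equation}\label{e:green}
G_{a'}g(x)\le e^{C\beta\sqrt\delta}\Big(\sup_{B_a}g+\int_{q<a'}g(z)\,e^{\beta(\cV(a)-H(z))}\,\PP_{\bar z}(K_{a'}\le C\delta)\,dz\Big).
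\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:short}(a) at $(a,0)$ with $t=\sqrt{3\delta}$. From any point of the closure of $B_a$, with probability at least $\alpha=e^{-C\beta\sqrt\delta}$, the particle passes $a'$ within unit time and has $K_{a'}\le C\delta$. This gives \eqref{e:hit} and $G_{a'}\one_{B_a}\le1/\alpha$. Therefore $G_{a'}\one_{B_a}(z)\le\alpha^{-2}\PP_z(K_{a'}\le C\delta)$. By \eqref{e:reverse},
\[
\int_{B_a}G_{a'}g\le e^{\beta(\cV(a)+C\delta)}\int_{q<a'}e^{-\beta H(z)}g(z)\,G_{a'}\one_{B_a}(\bar z)\,dz .
\]
Now use Lemma~\ref{l:short}(b).
\end{proof}

We draw three consequences. First, for a grid point $y<a'$, let $J_y=(y,y+\delta)\times\R$. By \eqref{e:green},
\begin{equation}\label{e:strip0}
G_{a'}\one_{J_y}(x)\le e^{\beta(\cV(a)-\cV(y)+C\sqrt\delta)},\qquad x\in\Sigma_a .
\end{equation}
Since $\cV(y-L)=\cV(y)+FL$, this is summable in $y$. So every stage has mean duration at most $e^{C\beta}$ when $p_0\ge-\delta$. If $p_0<-\delta$, the momentum reaches $-\delta$ in finite time, and until then the particle spends at most one unit of time in $J_y$. In particular all $\tau_a$ are finite. Summing \eqref{e:strip0} over $a\ge y-\delta$ instead, we get
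\begin{equation}\label{e:strip}
\sup_{z\in\R^2}\E_z\int_0^\infty\one_{J_y}(X_t)\,dt\le e^{\beta(b(y)+C\sqrt\delta)} .
\end{equation}

Second, a direct computation gives $\cL e^{q+\beta p^2/4}\le e^{q+C\beta}$. By \eqref{e:strip}, $\E\int_0^{\tau_a}e^{q_t-a}dt\le e^{C\beta}$. It\^o's formula and Fatou's lemma then give
\begin{equation}\label{e:lyap}
\E_{(q,p)}\,e^{\beta K_a/2}\le e^{q-a}e^{\beta p^2/4}+e^{C\beta},\qquad a>q .
\end{equation}

Third, a stalled stage ends at low speed. For every $\kappa>0$ and all small enough $\delta$,
\begin{equation}\label{e:jump}
\sup_a\sup_{x\in\Sigma_a}\PP_x(K_{a+\delta}>\kappa)\to0\qquad\text{as }\beta\to\infty .
\end{equation}
To see this, take a smooth $0\le\chi\le1$ supported in $\{|q-a|<2\delta,\ p^2>\kappa\}$, equal to $1$ on $\{q=a+\delta,\ p^2\ge2\kappa\}$, and with $|\cL\chi|\le C_{\delta,\kappa}(1+|p|)$. The probability is at most $G_{a'}|\cL\chi|(x)$. By \eqref{e:green}, this is at most $C_{\delta,\kappa}e^{\beta(C\sqrt\delta-\kappa/3)}$.

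\subsection{The energy at first passage}\label{s:energy}

Let $\hat q_t=\max_{s\le t}q_s$ and $r_t=(p_t)_+\one_{\{q_t=\hat q_t\}}$. Then $d\hat q_t=r_t\,dt$, so that $\int\varphi(t)r_t\,dt=\int\varphi(\tau_y)\,dy$ for any integrand $\varphi$. Apply It\^o's formula to
\[
Y_t=\tfrac12(p_t)_+^2\,e^{-\lambda(\hat q_t-q_t)} .
\]
The exponential factor contributes $\lambda Y(p-r)\,dt\ge0$, and the second order term is also nonnegative. Drop both and let $\lambda\to\infty$. Almost surely, for all $q_0<y<z$, and also for $y=q_0$ if $p_0\ge0$,
\begin{equation}\label{e:star}
K_z-K_y\ge\int_y^z\big(f-\gamma\sqrt{2K}\big)+\sqrt{2\gamma\beta^{-1}}\int_{\tau_y}^{\tau_z}r_t\,dW_t,\qquad \int_{\tau_y}^{\tau_z}r_t^2\,dt=\int_y^z\sqrt{2K}.
\end{equation}

\begin{lemma}\label{l:upper}
If $q_0\le q<a$, then $\PP(K_a\le\eta)\le e^{-\beta S_{2\eta}(q,a)}$, whatever the initial momentum.
\end{lemma}

\begin{proof}
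We may assume that the event has positive probability. Let $\QQ=\PP(\,\cdot\mid K_a\le\eta)$. By F\"ollmer's representation \cite{Fol}, there is an adapted process $\vartheta$ such that $W-\int\vartheta\,dt$ is a $\QQ$-Brownian motion and
\[
\tfrac12\E^\QQ\int_0^\infty\vartheta^2dt=-\log\PP(K_a\le\eta).
\]
Put $\bar K(y)=\E^\QQ K_y$, which is bounded by \eqref{e:lyap}, and $u(y)=\sqrt{2\gamma\beta^{-1}}\,\E^\QQ|\vartheta_{\tau_y}|$. Take $\QQ$-expectations in \eqref{e:star} and use the concavity of the square root. This shows that $(\bar K,u)$ satisfies the hypothesis of Lemma~\ref{l:cost}(d). By the Cauchy--Schwarz inequality,
\[
u(y)^2\le2\gamma\beta^{-1}\sqrt{2\bar K(y)}\ \E^\QQ\big[\vartheta_{\tau_y}^2/\sqrt{2K_y}\,\big].
\]
Moreover $\int\vartheta_{\tau_y}^2(2K_y)^{-1/2}dy\le\int\vartheta_t^2\,dt$. Hence $\int u^2/(4\gamma\sqrt{2\bar K})\le-\beta^{-1}\log\PP(K_a\le\eta)$. Since $\bar K(a)\le\eta$, the lemma follows.
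\end{proof}

\begin{lemma}\label{l:lower}
Let $k$ be a profile on $[q,a]$ and let $\eta>0$. There is $\delta>0$ such that, for large $\beta$,
\[
\PP_{(y,p)}\big(K_a\le k(a)+\eta\big)\ge e^{-\beta(I(k)+\eta)}
\]
whenever $q\le y<a$ and $-\delta\le p\le\sqrt{2k(y)}$. If $I(k)=0$, the probability tends to $1$ uniformly.
\end{lemma}

\begin{proof}
Let $\mu=u_k/(2\gamma\sqrt{2k})$. This function is bounded, and
\[
k'\ge f-\gamma(1+2\mu)\sqrt{2k},\qquad I(k)=\gamma\int\mu^2\sqrt{2k}.
\]
Take a grid containing $q$ and $a$, with $\delta$ so small that \eqref{e:jump} holds for $\kappa=\min k$. Call a time \emph{active} if it lies in a stage that has not yet stalled. The total active time is at most $(a-q)/\delta$. Let $\QQ$ be the law obtained by adding the force $-2\gamma\mu(q_t)p_t$ at active times. We switch this force off for good if $\frac12p_t^2$ exceeds $k(q_t)+1$ at an active time, so that it is bounded.

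After a stall the dynamics is unchanged until the stage ends. So, with $\QQ$-probability tending to $1$, every stalled stage ends with $K\le\min k$. Then every maximal active interval starts with $\frac12p^2\le k(q)$. On such an interval, until the force is switched off,
\[
d\big(\tfrac12p^2-k(q)\big)\le\gamma(1+2\mu)\big(\sqrt{2k}-p\big)p\,dt+\gamma\beta^{-1}dt+\sqrt{2\gamma\beta^{-1}}\,p\,d\widetilde W,
\]
where $\widetilde W$ is a $\QQ$-Brownian motion. The first term is negative when $\frac12p^2>k$, and the other two vanish as $\beta\to\infty$. Hence, for any $\eta'>0$ and with $\QQ$-probability tending to $1$, we have $\frac12p^2\le k(q)+\eta'$ at all active times and $K_a\le k(a)+\eta'$. By Girsanov's theorem,
\[
\log\frac{d\PP}{d\QQ}=-\beta\gamma\int_{\rm active}\mu^2p^2\,dt+O(\sqrt\beta)
\]
in $\QQ$-probability. On the event above, the integral is at most $\int\mu^2\sqrt{2k+2\eta'}\,dy$. Choosing $\eta'$ small proves the bound. If $I(k)=0$, then $\QQ=\PP$.
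\end{proof}

We use Harris' theorem in the following form, from \cite[Thm.~1.3]{HM}. Suppose that a Markov kernel $P$ satisfies $P\Psi\le\frac14\Psi+K_\Psi$ for a function $\Psi\ge0$, and that $P(x,\cdot)\ge\alpha\nu$ on $\{\Psi\le8K_\Psi\}$ for a probability measure $\nu$. Then $P$ has a unique invariant law. It contracts the total variation distance weighted by $1+\alpha\Psi/(2K_\Psi)$ by the factor $1-\alpha/6$.

\begin{lemma}\label{l:mix}
For every $\kappa>0$ there is $N$ such that, for large $\beta$, the kernel $Q$ has a unique invariant law $\pi$, with $\pi(e^{\beta K/2})\le e^{C\beta}$ and
\[
\int\|Q^j(K,\cdot)-\pi\|_{TV}\,\pi(dK)\le4\big(1-e^{-\kappa\beta}\big)^{\lfloor j/N\rfloor}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:lyap}, $Q^N$ satisfies the drift condition with $\Psi=e^{\beta K/2}$ and $K_\Psi=e^{C\beta}$ once $NL\ge\log4$. So it is enough to find a minorization with $\alpha=6e^{-\kappa\beta}$ on a set $\{K\le R\}$, where $R$ does not depend on $\beta$ or $N$.

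Let $k^0$ and $k^R$ solve \eqref{e:reflected} with values $0$ and $R$ at the origin. Let $a=(N-1)L$ and $K_0\le R$. The profile $k^R+\eta$ has zero cost. By Lemma~\ref{l:lower}, $K_a\le k^R(a)+2\eta$ with probability tending to $1$.

For a lower bound, note that $\E K_y\le C$ by \eqref{e:lyap} and Jensen's inequality. So the stochastic integral in \eqref{e:star} tends to $0$ in probability, uniformly on $[0,a]$. Where $k^0>K$, we have $r=0$ in \eqref{e:reflected} and $\sqrt{2k^0}>\sqrt{2K}$. Applying \eqref{e:star} from the last position at which $K\ge k^0$, we get $K_a\ge k^0(a)-\eta$ with probability tending to $1$.

Fix a small $t$. By Lemma~\ref{l:cost}(e), we can choose $\eta$ and $N$ so that $|\sqrt{2K_a}-\sqrt{2k_*(0)}|\le t^2$ with probability at least $\frac12$. By Lemma~\ref{l:short}(a), after a further time $t$ the particle has density at least $e^{-C\beta t}$ on a fixed ball, along paths that have not reached $NL$. This gives the minorization when $t$ is small enough.
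\end{proof}

\subsection{Upper bounds on the passage time}\label{s:upper}

Use the grid $\delta\Z$ with $\delta=L/n$. For grid points $0\le a<L$ and $y<a'$, let $T_{a,y}$ be the time spent in $J_y$ between the stall of stage $a$ and $\tau_{a'}$. Set $T_{a,y}=0$ if there is no stall. Then
\[
\theta_0\le n+\theta',\qquad \theta'=\sum_{a,y}T_{a,y}.
\]
Under $\PP_\pi$, $K_{a'}$ has the same law as $K_{a'+jL}$ for every $j\ge0$. So \eqref{e:hit} and Lemma~\ref{l:upper} give
\begin{equation}\label{e:stall}
\PP_\pi(\text{stage $a$ stalls})\le\exp\beta\big(C\sqrt\delta-S_{C\delta}(-\infty,a')\big).
\end{equation}
By \eqref{e:green} and Lemma~\ref{l:upper}, for $x\in\Sigma_a$,
\[
G_{a'}\one_{J_y}(x)\le\exp\beta\big(\cV(a)-\cV(y)-S_{C\delta}(y+\delta,a')+C\sqrt\delta\big).
\]
The term $\sup_{B_a}g$ of \eqref{e:green} has been absorbed here. It is present only for $y\ge a-2\delta$, and then the profile $k\equiv\delta$ shows that $S_{C\delta}(y+\delta,a')\le C\sqrt\delta$.

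The Markov property and \eqref{e:strip} give $\E T_{a,y}^2\le2e^{\beta(b(y)+C\sqrt\delta)}\,\E T_{a,y}$. Thus, for $m=1,2$, we have $\E_\pi T_{a,y}^m\le\exp\beta(\Xi_m(a,y)+C\sqrt\delta)$, where
\[
\Xi_m(a,y)=(m-1)b(y)+\cV(a)-\cV(y)-S_{C\delta}(y+\delta,a')-S_{C\delta}(-\infty,a').
\]
We have $\Xi_m\le C-F(a-y)$. So only a bounded range of $y$ matters for the maximum, and Lemma~\ref{l:cost}(b) gives
\[
\limsup_{\delta\to0}\ \max_{a,y}\Xi_m\le\sup_q\big(mb(q)-c(q)\big).
\]
By Minkowski's inequality, for every $\kappa>0$ and all small $\delta$,
\begin{equation}\label{e:moments}
\E_\pi(\theta')^m\le\exp\beta\big(\sup(mb-c)+\kappa\big),\qquad\text{and hence}\qquad \E_\pi\theta_0^m\le e^{\beta A_m+o(\beta)}.
\end{equation}

The function $K\mapsto\E_K\theta_0$ is bounded by $e^{C\beta}$. By the Markov property at $\tau_L$, the Cauchy--Schwarz inequality and Lemma~\ref{l:mix},
\begin{equation}\label{e:cov}
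|\Cov_\pi(\theta_0,\theta_j)|\le e^{C\beta}\big(1-e^{-\kappa\beta}\big)^{\lfloor(j-1)/N\rfloor/2}.
\end{equation}
So the lags $j>e^{2\kappa\beta}$ contribute at most $e^{-\beta}$ to $\sigma^2$. Every other covariance is at most $\E_\pi\theta_0^2$. Since $\kappa$ is arbitrary, \eqref{e:cycle} yields
\begin{equation}\label{e:half1}
U\ge e^{-\beta A_1-o(\beta)},\qquad D\le U^3e^{\beta A_2+o(\beta)} .
\end{equation}

\subsection{The matching bounds}

We first bound $\rho$ from below near a point of rest. Fix $a$ and $\kappa>0$. By periodicity we may take $a$ as large as we like. For a suitable $R$ we have $\pi(K\le R)\ge\frac12$. So Lemma~\ref{l:cost}(c) and Lemma~\ref{l:lower} give, for every $\eta>0$,
\[
\PP_\pi(K_a\le\eta^2/2)\ge e^{-\beta(S(-\infty,a)+\kappa/2)} .
\]
On this event, apply Lemma~\ref{l:short}(a) after $\tau_a$ for the times $t\in[\sqrt\eta,2\sqrt\eta]$, and insert the result in \eqref{e:cycle}. For small $\eta$ we obtain
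\begin{equation}\label{e:rhorest}
\rho\ge Ue^{-\beta(S(-\infty,a)+\kappa)}\quad\text{on the ball of radius $\eta$ about $(a,0)$.}
\end{equation}

Next fix $q$ with $b(q)>0$, and let $0<\kappa<b(q)/3$. Let $\Omega$ be the component of $\{H<\cV(q^*)-\kappa\}$ that contains $(q,0)$. It lies to the left of $q^*$, is symmetric under $x\mapsto\bar x$, and has width less than $L$, because $\cV(y-L)>\cV(y)$.

We claim that $K_{q^*}\to0$ in probability, uniformly over starting points in $\Omega$. If $p_0\ge-\delta$, this is Lemma~\ref{l:lower} for the zero cost profile $\cV(q^*)+\eta'-\cV$, with $\eta'$ arbitrarily small. If $p_0<-\delta$, we use
\[
dH=\gamma(\beta^{-1}-p^2)\,dt+\sqrt{2\gamma\beta^{-1}}\,p\,dW .
\]
The particle can keep $p<-\delta$ inside the bounded component of $\{H<\cV(q^*)-\kappa/2\}$ only for a time $C/\delta$. So with probability tending to $1$ it reaches $p=-\delta$ inside this component, and the same profile applies. This proves the claim.

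Choose $a\ge q^*$ within $\kappa$ of the infimum that defines $c(q^*)=c(q)$, and take $\eta$ from \eqref{e:rhorest}. The claim, followed by Lemma~\ref{l:lower} on $[q^*,a]$, gives
\[
\PP_x(K_a\le\eta^2/2)\ge e^{-\beta(S(q^*,a)+\kappa)},\qquad x\in\Omega .
\]
The function $h=e^{\beta H}\bar\rho$ is positive and $\cL h=0$, so $h(x)\ge\E_xh(X_{\tau_a})$. Together with \eqref{e:rhorest} this gives
\begin{equation}\label{e:rhowell}
\rho(x)\ge U\exp\beta\big(\cV(q^*)-c(q)-H(x)-3\kappa\big),\qquad x\in\Omega .
\end{equation}
Integrating over a small neighbourhood of $(q,0)$, we find $U\le C_\kappa e^{-\beta(b(q)-c(q)-4\kappa)}$. Points with $b(q)=0$ do not affect $A_1$ or $A_2$, and $U\le C$. Hence $U\le e^{-\beta A_1+o(\beta)}$.

To bound $D$ from below we use a test function, as in Thomson's principle for electrical networks. Let $g$ be smooth, with compact support of width less than $L$, and suppose that $\int pg\,dp=0$ for every position. Then
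\[
j=(f-\gamma p)g-\gamma\beta^{-1}\partial_pg+\int_{-\infty}^pp'\,\partial_qg(q,p')\,dp'
\]
has compact support, and $\cL^*g=-\partial_pj$. Testing $\cL(q+\phi)=U$ against $g$ gives $U\int g=\int j\,\partial_p\phi$. By \eqref{e:hom} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:thomson}
D\ge\gamma\beta^{-1}U^2\,\Big(\int g\Big)^2\Big/\int\frac{j^2}{\rho}.
\end{equation}
Take $g=\chi(H)e^{-\beta H}\one_\Omega$, where $\chi\ge0$ equals $1$ below $\cV(q^*)-2\kappa$ and vanishes above $\cV(q^*)-\frac32\kappa$. Then $j=-\gamma\beta^{-1}p\,\chi'(H)e^{-\beta H}\one_\Omega$. By \eqref{e:rhowell},
\[
\int\frac{j^2}\rho\le C_\kappa U^{-1}e^{-\beta(2\cV(q^*)-c(q)-5\kappa)},\qquad \int g\ge C_\kappa^{-1}e^{-\beta(\cV(q)+\kappa)} .
\]
Therefore $D\ge U^3e^{\beta(2b(q)-c(q)-8\kappa)}$.

It remains to cover the case $A_2=0$. Fix a small $t$. By \eqref{e:tail}, some ball of radius $t^2$ in $\{|p|\le C\}$ has $\rho$-mass at least $1/C_t$. By invariance and Lemma~\ref{l:short}(a), $\rho\ge e^{-C\beta t}$ on another ball of the same radius. Use \eqref{e:thomson} with $g=g_1(q)g_2(p)$ supported in a square inside this ball, where $\int g_1=\int g_2=1$ and $\int pg_2=0$. These functions can be chosen with $C^1$ norms at most $C_t$. We get $D\ge U^2e^{-C\beta t}$ for every small $t$.

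Since $U\le C$, we have now shown that $D\ge U^3e^{\beta A_2-o(\beta)}$. With \eqref{e:half1}, this proves the first two limits in Theorem~\ref{t:main}.

\subsection{The mobility}

We first replace the source $p-U$ of the Poisson equation by one that is small in $L^1(\rho)$. The function $b$ is Lipschitz and vanishes somewhere. So some grid point $y$ has $b(y)\le C\delta$. By \eqref{e:cycle}, stationarity and \eqref{e:strip},
\[
\rho(J_y)\le\frac UL\sup_z\E_z\int_0^\infty\one_{J_y}(X_t)\,dt\le Ue^{C\beta\sqrt\delta}.
\]
Let $\psi(q)\ge0$ be smooth and periodic, with mean $1$ and support in $(y,y+\delta)+L\Z$. Put $\varphi=\phi+\int_0^q(1-\psi)$. This function is periodic in $q$, and $-\cL\varphi=\psi p-U$. By \eqref{e:tail} and the bound $U\ge e^{-C\beta}$,
\[
\|\psi p-U\|_{L^1(\rho)}\le\Gamma:=Ue^{C\beta\sqrt\delta}.
\]
We also have the crude bound $|\varphi|\le e^{C\beta}(1+p^2)$. It follows from Harris' theorem on the cylinder, with $\Psi=p^2$ and the minorization given by Lemma~\ref{l:short}(a) for $t=1$.

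The next step uses truncations, in the spirit of the theory of elliptic equations with $L^1$ data \cite{BG}. Fix a small $t$ and let $P$ be the transition operator over time $t$. Then $\|P\varphi-\varphi\|_{L^1(\rho)}\le\Gamma$. For $v=(\varphi-\ell)_\pm$ with $\ell\in\R$, Jensen's inequality gives $Pv-v\ge-|P\varphi-\varphi|$. Since $Pv-v$ has mean zero,
\begin{equation}\label{e:trunc}
\|Pv-v\|_{L^1(\rho)}\le2\Gamma .
\end{equation}

Let $B$ be a ball of radius $t^2$ centred in $\{|p|\le R\}$. By Lemma~\ref{l:short}(a), there is a probability measure $\nu$ such that $P(x,\cdot)\ge\alpha\nu$ on $B$, with $\alpha=e^{-C_R\beta t}$. Let $\ell_B$ be a median of $\varphi$ under $\nu$, and let $s>0$. On $B\cap\{\varphi\ge\ell_B+s\}$, the function $v=(\varphi-\ell_B-s)_-$ vanishes while $Pv\ge\alpha s/2$. By \eqref{e:trunc} and the symmetric argument,
\[
\rho\big(B\cap\{|\varphi-\ell_B|\ge s\}\big)\le\frac{8\Gamma}{\alpha s}.
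\]
The set is empty for $s>C_Re^{C\beta}$, and its measure is always at most $1$. Integrating in $s$ gives $\int_B|\varphi-\ell_B|\rho\le C_R\beta\Gamma/\alpha$. By \eqref{e:trunc} again, the same bound holds for $\int_BP|\varphi-\ell_B|\,\rho$. So, for the stationary process,
\[
\E\big[|\varphi(X_t)-\varphi(X_0)|;\,X_0\in B\big]\le C_R\beta\Gamma/\alpha .
\]
Finitely many such balls cover $\{|p|\le R\}$. By \eqref{e:tail} and the crude bound, the region $\{|p|>R\}$ contributes at most $U$ if $R$ is a large constant, independent of $t$ and $\delta$.

The martingale \eqref{e:mart} equals $\varphi(X_t)-\varphi(X_0)+\int_0^t(\psi p-U)\,ds$. Hence $\E|M_t|\le Ue^{C\beta(t+\sqrt\delta)}$. By \eqref{e:hom} and It\^o's isometry,
\[
t\sqrt{2\gamma\beta^{-1}}\,\Big|\frac{dU}{dF}\Big|=|\E M_tW_t|\le\beta\,\E|M_t|+\sqrt{2Dt}\ \big\|W_t\one_{\{|W_t|>\beta\}}\big\|_{L^2}.
\]
The last term is at most $e^{C\beta-\beta^2/8}$. Since $t$ and $\delta$ are arbitrary, the third assertion of Theorem~\ref{t:main} follows.

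\subsection{The running regime}

Suppose that $\sup(2b-c)<0$. Then $c$ has no zero, so $k_*>0$ by Lemma~\ref{l:cost}(a),(e). By Lemma~\ref{l:cost}(b),(e), \eqref{e:stall} and \eqref{e:moments}, we can fix $\kappa>0$ and a small $\delta$, with $\delta^2<\min k_*$, so that both $\E_\pi(\theta')^2$ and the probability of a stall in a given period are at most $e^{-\kappa\beta}$. Fix $R>\max k_*$ so large that $K$ exceeds $R$ in a given period, before any stall in it, with probability at most $e^{-\kappa\beta}$. This is possible by Lemma~\ref{l:mix} and the Ornstein--Uhlenbeck comparison over a time $n$.

While $\delta^2/2<K<R$, we can use position as the time variable. Then $dt=dy/\sqrt{2K}$ and
\[
dK=\Big(f-\gamma\sqrt{2K}+\frac{\gamma\beta^{-1}}{\sqrt{2K}}\Big)dy+\big(2\gamma\beta^{-1}\sqrt{2K}\big)^{1/2}dw_y ,
\]
where $w$ is a Brownian motion. Modify the coefficients outside this range, so that the term $-\gamma\sqrt{2K}$ is extended linearly and the other functions of $K$ are bounded and Lipschitz. Let $\hat K$ be the solution of the modified equation with $\hat K_0=K_0$, and let $\hat\theta_j$ be the corresponding bounded passage times.

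The drift is strictly decreasing in $K$. For large $\beta$, It\^o's formula shows that two solutions driven by the same noise contract exponentially in mean square, at a rate independent of $\beta$. It also gives $\E|\hat K_y-k_*(y)|^2\le Ce^{-y/C}+C/\beta$. With $N_1=\lceil e^{\kappa\beta/10}\rceil$, it follows that
\[
|\Cov(\hat\theta_{N_1},\hat\theta_{N_1+j})|\le C\beta^{-1}e^{-j/C}.
\]
Outside an event of probability $CN_1e^{-\kappa\beta}$, we have $\hat\theta_j=\theta_j$ for all $j\le2N_1$. So $\|\theta_j-\hat\theta_j\|_{L^2}\le C(N_1e^{-\kappa\beta})^{1/2}$ for these $j$. The lags up to $N_1$ therefore contribute at most $C/\beta$ to $\sigma^2$. The larger lags are negligible, by \eqref{e:cov} with $\kappa/20$ in place of $\kappa$. By \eqref{e:cycle}, $D\le C/\beta$. This completes the proof of Theorem~\ref{t:main}. \qed

\section{Giant Diffusion}\label{s:giant}

Let $V$ be nonconstant, and put $\omega=\max V-\min V$ and $F_3=\max V'$. A \emph{running orbit} is a noiseless trajectory whose velocity is a positive periodic function of position. Its kinetic energy must be $k_*$, so a running orbit exists exactly when $\min k_*>0$.

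\begin{lemma}\label{l:F}
A running orbit exists exactly for $F>F_1$, where $0<F_1\le\min\{F_3,\gamma\sqrt{2\omega}\}$. The functions $b(q)$ and $b(q)-c(q)$ are nonincreasing and locally Lipschitz in $F$, uniformly in $q$. In particular $A_1$ and $A_2$ are continuous and nonincreasing in $F$.
\end{lemma}

\begin{proof}
By comparison and contraction in \eqref{e:reflected}, $k_*$ is nondecreasing and continuous in $F$. It can vanish only where $f\le0$, so $F_1\le F_3$. If $F>\gamma\sqrt{2\omega}$, then $\max V+\eta-V$ is a positive subsolution for small $\eta$, and so $k_*>0$.

On a running orbit, $(k_*+V)'=F-\gamma\sqrt{2k_*}$. Hence $\gamma\int_0^L\sqrt{2k_*}=FL$, and $k_*+V$ oscillates by at most $FL$. Thus $k_*\ge\max V-V-FL$, which contradicts the integral identity for small $F$. So $F_1>0$.

Finally,
\[
b(q)-c(q)=\sup_{a\ge q}\big\{\cV(a)-\cV(q)-S(q,a)-S(-\infty,a)\big\},
\]
and only a bounded range of $a-q$ matters. Apply Lemma~\ref{l:cost}(f). The same argument applies to $b$.
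\end{proof}

We say that $V$ has \emph{one well per period} if $V'$ has one maximum and one minimum per period and is strictly monotone between them. The cosine is an example. For $F<F_3$, the potential $\cV$ then increases on a single interval $(q_w,q_s)$ per period. Put
\[
\De=\cV(q_s)-\cV(q_w),\qquad \Dr=c(q_s).
\]
These are the exponents for escape and for retrapping. The noiseless dynamics is bistable for $F_1<F<F_3$. By Lemma~\ref{l:F}, this range is nonempty at least when $\gamma<F_3/\sqrt{2\omega}$.

\begin{theorem}\label{t:window}
Let $V$ have one well per period, and suppose that $F_1<F_3$. There are unique tilts $F_-$, $F_2$, $F_+$ at which $\Dr/\De$ equals $\frac12$, $1$, $2$ respectively. They satisfy $F_1<F_-<F_2<F_+<F_3$. The limits of $\beta^{-1}\log(\cdot)$ as $\beta\to\infty$ are:
\[
\begin{array}{c|ccc}
 & U & D & \beta FD/U\\ \hline
0<F\le F_1 & -\De & -\De & 0\\
F_1\le F\le F_2 & \Dr-\De & 2\Dr-\De & \Dr\\
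F_2\le F\le F_+ & 0 & 2\De-\Dr & 2\De-\Dr\\
F\ge F_+ & 0 & 0 & 0
\end{array}
\]
Thus $D$ diverges exponentially for $F_-<F<F_+$, at a rate that is largest at $F_2$. It tends to zero for $F<F_-$ and for $F>F_+$. The ratio $\beta D/|dU/dF|$ diverges exponentially for $F_1<F<F_+$.

If instead $F_1=F_3$, then $D\to0$ for every $F\ne F_3$.
\end{theorem}

The exponents of $D$ in the bistable range are the ones that a two-state model suggests \cite{LS}. It has been noted that \eqref{e:einstein} can become accurate at nonzero tilt when the temperature is low; see the discussion of the overdamped results of \cite{Reimann} in \cite[Sec.~3]{LPK}. With inertia, the opposite happens throughout $(F_1,F_+)$.

\begin{proof}
If $b(q)>0$, then $q^*\in q_s+L\Z$, and so $c(q)=\Dr$. The maximum of $b$ is $\De$. Therefore $A_m=(m\De-\Dr)_+$ for $F<F_3$. For $F\ge F_3$ we have $b=0$ and $A_m=0$. The barrier $\De$ is continuous and strictly decreasing in $F$, and it tends to $0$ at $F_3$.

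Let $F\le F_1$ and $F<F_3$. Then $k_*$ vanishes at some $y\in[q_w,q_s]$. By Lemma~\ref{l:cost}(a),(e), $\Dr\le S(-\infty,q_s)\le S(-\infty,y)=0$. If $F>F_1$, then $c\ge\min k_*^2/C>0$ everywhere.

Let $q_m\in(q_w,q_s)$ be the maximum point of $V'$, which does not depend on $F$. Then $\Dr=c(q_m)$, so $\Dr$ is continuous by Lemma~\ref{l:F}. To see that it is nondecreasing, let $F<F'<F_3$ and $a\ge q_m$. Consider the expression in braces in \eqref{e:c} for $q=q_m$.

If $a\ge q_s(F)$, this expression is nondecreasing on $[F,F']$. Indeed, both $S$ terms are nondecreasing. The derivative of $\cV(q_s)-\cV(a)$ with respect to the tilt is $a-q_s$, which is nonnegative because $q_s$ decreases with the tilt. If $a<q_s(F)$, then at tilt $F$ we have $\Dr\le S(-\infty,q_s)\le S(-\infty,a)$. This is at most the expression in braces at tilt $F'$. In both cases the expression at $F'$ is at least $\Dr(F)$, so $\Dr(F')\ge\Dr(F)$.

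It follows that $\Dr/\De$ increases strictly and continuously from $0$ to $\infty$ on $[F_1,F_3)$. This gives the three thresholds. The table and the statement on the mobility follow from Theorem~\ref{t:main} and \eqref{e:ratio}. For $F>F_+$, and also for $F>F_3=F_1$, we have $\sup(2b-c)<0$, so $D=O(\beta^{-1})$. For $F<F_3=F_1$, the exponent of $D$ is $-\De<0$.
\end{proof}

Giant diffusion does not depend on the shape of the potential.

\begin{prop}
Let $V$ be any nonconstant smooth periodic potential, and let $\gamma^2<\omega/(8L^2)$. Then $D$ diverges exponentially for all $F$ in some open interval.
\end{prop}

\begin{proof}
At $F=F_1$, $k_*$ vanishes at some point $y$. Let $a=y^*$. Then $S(-\infty,a)=0$, and hence $S(q,a)=0$ for all $q<a$. Since $a$ maximizes $\cV$ on $[a,a+L]$, we have $V(a)\ge\max V-F_1L$. Take for $q$ a minimum point of $V$ in $[a-L,a]$. Then $A_1\ge\cV(a)-\cV(q)\ge\omega-2F_1L>0$, by Lemma~\ref{l:F}.

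Since $A_1=0$ at $F_3$, there is a first tilt $F_2>F_1$ at which $A_1=0$. At this tilt $\sup(b-c)=0$ by continuity, and $\inf c>0$ because a running orbit exists. As $2b-c=2(b-c)+c$, we get $A_2>0$. By continuity, $A_2>3A_1$ near $F_2$.
\end{proof}

Finally, we locate the window at weak friction. For $E\ge V_M:=\max V$, put
\[
v(y,E)=\sqrt{2(E-V(y))},\qquad \bar v(E)=\frac1L\int_0^Lv(y,E)\,dy,\qquad c_0(\Lambda)=\int_{V_M}^\infty\Big(\frac{\Lambda}{\bar v(E)}-1\Big)_+dE .
\]

\begin{prop}\label{p:weak}
Let $V$ have one well per period. If $F=\gamma\Lambda$ and $\gamma\to0$, then $\Dr\to c_0(\Lambda)$. Consequently $F_-/\gamma$, $F_2/\gamma$ and $F_+/\gamma$ converge to the solutions of $c_0(\Lambda)=\omega/2$, $\omega$ and $2\omega$.
\end{prop}

The function $c_0$ is the one obtained when the friction is sent to zero before the temperature \cite{Risken,BJ,CY}. For $V=V_0\cos q$, numerical evaluation of the three limits gives about $2.8$, $3.36$ and $4.2$ times $\sqrt{V_0}$. The middle value is Risken's critical force, which is the unit of tilt in \cite[Figs.~1--2]{LPK}.

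\begin{proof}
Constants here do not depend on $\gamma$. For a profile $k$ write $E=k+V$, so that $u_k=(\gamma\Lambda-E'-\gamma v)_+$.

For the lower bound we may assume that $c_0(\Lambda)>0$. Take $\Lambda'<\Lambda$ and $V_M<E_0<E_1$ with $\bar v(E_1)<\Lambda'$, and let $\mu(E)=\Lambda'/\bar v(E)-1$. We have $\Dr\ge\inf_aS(-\infty,a)$. By Lemma~\ref{l:cost}(c), it is enough to bound the cost $I$ of an interval $Y$ on which $E$ goes from $E_1$ to $E_0$ without leaving $[E_0,E_1]$. On this interval,
\[
\frac{u_k^2}{4\gamma v}\ge\mu u_k-\gamma\mu^2v\ge-\mu E'+\gamma\mu\Lambda-\gamma\mu(1+\mu)v .
\]
The mean of $\mu(1+\mu)v$ in $y$ is $\mu\Lambda'$. So $\mu(1+\mu)v=\mu\Lambda'+\partial_y\zeta(y,E)$, where $\zeta$ is smooth and periodic in $y$. Integrating, we get
\[
I\ge\int_{E_0}^{E_1}\mu\,dE+\frac{\gamma|Y|}{C}-C\gamma-C\gamma\int_Y|E'| .
\]
Moreover $\int_Y|E'|\le2\int_Y(E')_-\le C(I+\gamma|Y|)$, because $(E')_-\le u_k+\gamma v$ and $u_k\le u_k^2/(4\gamma v)+\gamma v$. For small $\gamma$ it follows that $(1+C\gamma)I\ge\int_{E_0}^{E_1}\mu\,dE-C\gamma$. The integral can be made arbitrarily close to $c_0(\Lambda)$.

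For the upper bound, let $\mu=(\Lambda/\bar v-1)_++\kappa$, extended by a constant below $V_M$. Take $E_1>V_M+\Lambda^2/2$. The profile with $E\equiv E_1$ has zero cost. Continue it by solving $E'=\gamma(\Lambda-(1+2\mu(E))v)$ until $k$ first vanishes. The cost per unit length is $\gamma\mu^2v$.

Over a period on which $k>0$, the energy $E$ changes by $O(\gamma)$ and stays above $V_M-O(\gamma)$. Since $(1+\mu)\bar v\ge\Lambda$, it drops by at least $\gamma L(\mu\bar v+o(1))$. The cost of the period is $\gamma L(\mu^2\bar v+o(1))$. So $k$ vanishes at some point $y$, after a total cost of at most $\int_{V_M}^{E_1}\mu\,dE+o(1)$. Adding a small constant to $k$ gives an admissible profile of no greater cost. Since $f(y)\le0$, we may assume that $y\in[q_w,q_s]$, and so $\Dr\le S(-\infty,y)$. Now let $\kappa\to0$.

The convergence of the thresholds follows, because $\De\to\omega$, the ratio $\Dr/\De$ is monotone, and $c_0$ is strictly increasing where it is positive.
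\end{proof}

\section{Conclusions}\label{s:concl}

At low temperature, the drift and the diffusion coefficient of an inertial particle in any one dimensional tilted periodic potential are governed by two functions, the depth $b$ of a trap and the cost $c$ of entering it. For one well per period, giant diffusion occurs if and only if the noiseless dynamics is bistable for some tilt, apart from the single tilt $F=F_3=F_1$, where we only show that $D$ is subexponential. When it occurs, it occupies one window strictly inside the bistable range, and Einstein's relation fails exponentially on a larger one.

We have not determined the prefactors, and so the behaviour of $D$ exactly at $F_\pm$ remains open. For the differential mobility we have proved only an upper bound, which is the direction needed for the failure of \eqref{e:einstein}. Its sign is discussed in \cite{Seifert} and plays no role here. Our method relies on the ordering of first passages, and does not extend as it stands to higher dimensions.

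\appendix

\section{The Cost of Stopping}

We prove Lemma~\ref{l:cost}. Define $R_0$ by $\gamma\sqrt{2R_0}=\|f\|_\infty$. Adding a positive constant to a profile does not increase its cost. Neither does replacing $k$ by $\min(k,R_0)$.

(a) The profile $\eta+R_0\min(1,a-y)$ has bounded cost. Monotonicity in $q$ follows by restriction. For subadditivity, let $k_2$ be a profile on $[y,a]$, and let $k_1$ be a profile on $[q,y]$ with $k_1(y)\le k_2(y)$. Replace $k_1(z)$ by $\max\{k_1(z),\,k_2(y)-\|f\|_\infty(y-z)\}$. The linear part costs nothing, and the two profiles now join. If $\cV\le\cV(a)$ on $[q,a]$, the profile $\cV(a)+\eta-\cV$ has zero cost.

In particular $S(y,q^*)=0$ for $y\in[q,q^*]$. So $S(q,a)=S(q^*,a)$ for $a\ge q^*$. For $q\le a<q^*$ we have $S(-\infty,a)\ge S(-\infty,q^*)$, so such points do no better than $q^*$ in \eqref{e:c}. Hence $c(q)=c(q^*)$.

(b) By monotonicity it is enough to treat finite $q<a$. Take near minimizers $k_j\le R_0$, add $\kappa>0$, and extend them by constants so that they cover $[q,a]$. The extra cost tends to $0$. If $a_j>a$, then
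\[
k_j(a)\le k_j(a_j)+\int_a^{a_j}(C+u_{k_j}),
\]
and the integral tends to $0$ by the Cauchy--Schwarz inequality. Thus $S_{2\kappa}(q,a)\le\liminf S_{\eta_j}(q_j,a_j)$ for every $\kappa$.

(c) Let $k\le R_0$ be a near minimizer for $S_{\eta/2}(q,a)$. Add to it $d(y)=Re^{-\lambda(y-q)}$, where $\lambda=\gamma/\sqrt{2(R_0+R)}$. Since $\lambda d\le\gamma(\sqrt{2k+2d}-\sqrt{2k})$, we have $u_{k+d}\le u_k$. Also $d(a)\le\eta/2$ when $q$ is sufficiently negative.

(d) We may assume that the right side is finite, so that $u$ is integrable. Add $\kappa>0$ to $\bar K$. For $y\le q$ set $\bar K=\kappa$ and $u=\|f\|_\infty$. The integral inequality still holds. Let $k$ and $\tilde u$ be the averages of $\bar K$ and $u$ over $[y-s,y]$. Then $k\ge\kappa$ is Lipschitz, and $u_k\le\tilde u+Cs$ by concavity of the square root. By the Cauchy--Schwarz inequality, $\tilde u^2/\sqrt{2k}$ is at most the average of $u^2/\sqrt{2\bar K}$. As $s\to0$, $I(k)$ is therefore at most the stated integral plus $o(1)$. The integral inequality also shows that $k(a)$ is at most the original value $\bar K(a)$ plus $\kappa+o(1)$.

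(e) The map $k\mapsto\gamma\sqrt{2k}$, completed by $(-\infty,0]$ at $k=0$, is maximal monotone. So \eqref{e:reflected} is well posed and preserves order \cite{Brezis}. For $R\ge R_0$ the interval $[0,R]$ is invariant, and two solutions in it converge at rate $\gamma/\sqrt{2R}$. This gives $k_*$.

If $k_*(a)=0$, use the zero cost profiles $k_*+\eta$. In general, let $k\le R_0$ be a profile on $[q,a]$, and put $d=(k_*-k)_+$. Where $d>0$ we have $k_*>0$, and so $d'\le-d/C+u_k$. Hence
\[
k_*(a)-k(a)\le R_0e^{-(a-q)/C}+C\sqrt{I(k)} .
\]
Let $k(a)\to0$ and $q\to-\infty$.

(f) The function $x_+^2/s$ is jointly convex, increasing in $x$ and decreasing in $s$. Here $x=f-k'-\gamma\sqrt{2k}$ is convex in $(k,F)$, and $s=\sqrt{2k}$ is concave. So $I$ is jointly convex, and $S$ is convex in $F$. It is clearly nondecreasing in $F$, and it is locally bounded uniformly in $q$ and $a$. It is therefore locally Lipschitz with the same uniformity. \qed

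\section{Short Time Estimates}

We prove Lemma~\ref{l:short}.

(a) For the free process, $X_t$ is Gaussian, with variances of order $t^3/\beta$ and $t/\beta$ and a fixed correlation coefficient. The point $z$ is within $C_Rt^2$ of the mean. So the density at $z$ is at least $e^{-C_R\beta t}$ for large $\beta$. Conditioned on $X_t=z$, the velocity is a polynomial that stays within $C_Rt$ of $p$, plus a centred Gaussian process of size $\beta^{-1/2}$. Hence $\sup_{s\le t}|p_s-p|\le C_Rt$ with conditional probability at least $\frac12$. On such paths, the exponent in \eqref{e:girsanov} is at least $-C_R\beta t$.

(b) We use the Harnack inequality of Golse, Imbert, Mouhot and Vasseur \cite{GIMV}. Let $w\ge0$ solve
\[
\partial_sw+v\,\partial_\xi w=\gamma\,\partial_v^2w+B_0\,\partial_vw+g_0\qquad\text{in }(-1,0]\times(-1,1)^2,
\]
with $B_0$ and $g_0$ bounded. There are $r,\Delta\in(0,1)$ and $C$, depending only on $\gamma$ and a bound on $|B_0|$, such that
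\[
\sup_{Q^-}w\le C\Big(\inf_{Q^+}w+\|g_0\|_\infty\Big).
\]
Here $Q^+=(-r^2,0]\times(-r^3,r^3)\times(-r,r)$, and $Q^-$ is its translate by $-\Delta$ in time.

By monotone convergence we may assume that $g$ is smooth with compact support. The function $w_0(t,x)=\E_x\int_0^{t\wedge\tau_a}g(X_s)\,ds$ solves $\partial_tw_0=\cL w_0+g$ in $\{q<a\}$ in the sense of distributions. It is smooth there by H\"ormander's theorem. For $x=(q,p)$ and $t>1$, put
\[
w(s,\xi,v)=w_0\Big(t+\frac{s+\Delta}{\beta},\ q-\frac{p(s+\Delta)}{\beta}-\frac{\xi}{\beta^2},\ p+\frac v\beta\Big).
\]
For large $\beta$ this involves only points of $B$. It solves the equation above, with $B_0$ the value of $f-\gamma p$ at the corresponding point and $g_0=g/\beta$. Bound the infimum over $Q^+$ by the average over its final time slice, whose image in $B$ has area $4r^4\beta^{-3}$. Since $w_0\le G_ag$, we get
\[
w_0(t,x)\le C\Big(\beta^3\int_BG_ag+\sup_Bg\Big).
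\]
Let $t\to\infty$. \qed

\end{document}
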